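\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\uQ}{\underline{\mathbb Q}}
\newcommand{\LL}{\mathbb L}
\newcommand{\FM}{\mathfrak M}
\newcommand{\FF}{\mathfrak F}
\newcommand{\FS}{\mathfrak S}
\newcommand{\FX}{\mathfrak X}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\dd}{\mathbf d}
\newcommand{\pt}{\mathrm{pt}}
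\newcommand{\st}{\mathrm{st}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{Flags and purity for 2-Calabi--Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\colon\FM\to\CM$ be a good moduli space of objects in a 2-Calabi--Yau category. Davison proved that $p_!\uQ_{\FM}$ is pure and lives in even degrees, bounded above by the virtual dimension. We give a short proof that uses no Donaldson--Thomas theory. In the local model, a stack of modules over a preprojective algebra, we add a complete flag with generic weights. An Euler class computation shows that the original direct image is a summand of the new one. Every Harder--Narasimhan factor of a flagged module is stable, so the new direct image is built from projective morphisms with smooth source. The reduction to the local model comes from a single cyclic cocycle identity.
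\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{2-Calabi--Yau categories}\label{examples}
Many familiar moduli stacks parametrise objects in a 2-Calabi--Yau (2CY) category. The principal examples are the stacks of the following objects, with numerical invariants fixed:
\begin{enumerate}
\item King semistable modules over a preprojective algebra;
\item Gieseker semistable, compactly supported sheaves on a smooth quasiprojective surface $S$ with $\omega_S\cong\mathcal O_S$;
\item semistable Higgs sheaves on a smooth projective curve $C$;
\item local systems on a closed oriented surface;
\item King semistable modules over a multiplicative preprojective algebra.
\end{enumerate}
Each has a good moduli space $p\colon\FM\to\CM$. In general $\FM$ is singular, its constant sheaf is impure, and $p$ is not proper. Davison \cite{Da} discovered that the conclusion of the decomposition theorem holds all the same. The purpose of this paper is to give a simpler proof.

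\subsection{Hodge theoretic results}
The two theorems below are Davison's. For K3 surfaces, the first was conjectured by Halpern-Leistner \cite{HL}.

\begin{thmx}\label{thmA}
Let $\FM$ be a stack of type (1), (2) or (3), with $S$ projective in case (2). Then the mixed Hodge structure on $\mathrm H^{\mathrm{BM}}(\FM,\Q)$ is pure.
\end{thmx}

It is a quick consequence of the main theorem, which is local on $\CM$.

\begin{thmx}\label{thmB}
Let $\FM$ be the classical truncation of a 1-Artin open substack of the derived stack of objects of a dg category $\mathscr C$, and let $p\colon\FM\to\CM$ be a good moduli space. Assume:
\begin{itemize}
\item[$(*)$] Each closed point of $\FM$ represents an object $\bigoplus_{i=1}^rF_i^{\oplus d_i}$, where $\dim\Hom(F_i,F_j)=\delta_{ij}$ and the full dg subcategory on $F_1,\dots,F_r$ has a right 2CY structure.
\end{itemize}
Then $\CH^np_!\uQ_{\FM}$ is pure of weight $n$ for every $n$, and is zero for odd $n$. If a closed point $x$ represents $F$, then $\CH^np_!\uQ_{\FM}$ vanishes near $p(x)$ for $n>-\chi_{\mathscr C}(F,F)$.
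\end{thmx}

Right 2CY structures are recalled in \S\ref{CY}. By \cite[Thm.~3.1]{BD}, a left 2CY structure induces a right 2CY structure on any full subcategory of locally proper objects. So $(*)$ holds if $\mathscr C$ is left 2CY and the closed points represent semisimple objects of an Abelian subcategory. Theorem \ref{thmB} therefore covers both \cite[Thm.~B]{Da} and the more general \cite[Thm.~6.1]{Da}. Nothing is lost by taking $x$ closed, since the Euler form is locally constant.

\begin{remark}
The vanishing range is written $n>\chi_{\mathscr C}(F,F)$ in \cite{Da}. This is a misprint: the proof there gives the range above. If $F$ is simple and $\dim\Ext^1(F,F)=2g$, then $\CH^{2g-2}p_!\uQ_{\FM}\neq0$ at $p(x)$, while $\chi_{\mathscr C}(F,F)=2-2g$.
\end{remark}

\subsection{Where the purity comes from}
Let $Q$ be a finite quiver, $\overline Q$ its double, and $\dd$ a dimension vector. Let $V$ be the space of $\dd$-dimensional representations of $\overline Q$, and let $G=\prod_i\mathrm{GL}_{d_i}$. The stack of $\dd$-dimensional modules over the preprojective algebra is $\mu^{-1}(0)/G$, where
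\[
\mu\colon V\to\fg,\qquad\mu(v)=\sum_{a\in Q_1}[v_a,v_{a^*}].
\]
As in \cite{Da}, Theorem \ref{thmB} is reduced to the following special case, due to Davison \cite{DaBPS}.

\begin{theorem}\label{preproj}
Let $p\colon\mu^{-1}(0)/G\to\mu^{-1}(0)\git G$ be the affinization. Then $\CH^np_!\uQ$ is pure of weight $n$, and is zero unless $n$ is even and $n\leq\dim V-2\dim G$.
\end{theorem}

The difficulty is that for divisible $\dd$ one cannot in general choose a stability condition without strictly semistable modules. We therefore pass to $\mu^{-1}(\fn)/B$, where $B\subset G$ is a Borel subgroup and $\fn$ is the nilradical of its Lie algebra. The proof then has three steps.
\begin{enumerate}
\item[(i)] Up to a twist, $p_!\uQ$ is a summand of the direct image from $\mu^{-1}(\fn)/B$, because $G/B$ has nonzero Euler characteristic.
\item[(ii)] A subrepresentation of a representation with a complete flag determines a \emph{subset} of the steps of the flag. For generic weights, different subsets have different slopes. So semistability equals stability for every possible Harder--Narasimhan factor at once, and the moduli spaces of these factors are smooth and projective over affine quotients.
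\item[(iii)] Each Harder--Narasimhan stratum is related to a product of stable loci by affine space bundles.
\end{enumerate}

\subsection{Earlier proofs}
The proof of Theorem \ref{preproj} in \cite{DaBPS} passes to the tripled quiver with potential. It uses vanishing cycle mixed Hodge modules, dimensional reduction, the relative cohomological integrality theorem \cite{DM}, and the support lemma for BPS sheaves \cite{DaInt}. Purity has since been extended to $0$-shifted symplectic stacks by Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP}, by Hennecart \cite{He}, and by Hennecart and Kinjo \cite{HK}. These proofs also go through integrality theorems. Kinjo's short proof of the decomposition theorem for good moduli morphisms \cite{Kin} starts from a pure complex on the stack, so it does not apply directly to $\uQ_{\FM}$.

Our proof of Theorem \ref{preproj} needs only Saito's theorem for projective morphisms of varieties and the Hilbert--Mumford criterion. For the statements about degrees it also uses that nearby cycles preserve perverse sheaves. In the reduction to Theorem \ref{preproj} we keep the slice theorems of Alper, Hall and Rydh, but do without cyclic $A_\infty$-models, the noncommutative Darboux theorem and the strictification of cyclic units. We do not reprove the integrality theorems, which say more than purity. The sources of our ideas are described in \S\ref{legs} and \S\ref{formality}.

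\subsection{Structure of the paper}
Section \ref{hodge} contains the formal properties of direct images, and step (i). Section \ref{quivers} carries out steps (ii) and (iii). Section \ref{local} constructs the local model. Theorems \ref{thmB} and \ref{thmA} are deduced in Section \ref{final}.

\subsection{Notations and conventions}
\begin{itemize}
\item We work over $\C$. Algebraic stacks are quasi-separated and locally of finite type. Varieties may be reducible or empty.
\item $Z/G$ is the quotient stack and $Z\git G$ is the affine quotient. Nilpotents play no role in \S\S\ref{hodge}--\ref{quivers}, and are ignored there.
\item Stacks of objects are those of \cite{TV}, and $\chi_{\mathscr C}(F,F)=\sum_n(-1)^n\dim\Ext^n(F,F)$.
\item Functors are derived, and $\CH^n$ is cohomology for the t-structure whose heart is mixed Hodge modules. A complex is \emph{pure} if its $\CH^n$ is pure of weight $n$ for all $n$. We put $\LL=\mathrm H_c(\mathbb A^1,\Q)=\Q(-1)[-2]$.
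\end{itemize}

\section{Hodge theory}\label{hodge}

\subsection{Mixed Hodge modules}
We use the following facts about mixed Hodge modules on varieties \cite{Sa}. Pure modules of a given weight are closed under subquotients and extensions, and purity can be checked \'etale locally. The functors $f_!$ and $f^*$ do not raise weights, and $f_*$ and $f^!$ do not lower them. In particular projective direct images preserve purity. The complex $\uQ_Y$ is pure if $Y$ is smooth. A bounded pure complex is a direct sum of shifted simple modules.

On stacks we use the six operations as extended by Tubach \cite{Tu}. In \cite{Da}, the module $\CH^np_!\uQ$ is defined \'etale locally on $\CM$ by replacing a quotient stack with an open subscheme of a vector bundle over it, whose complement has large codimension. Homotopy invariance, the open--closed triangle and base change show that the two definitions agree.

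\subsection{Bookkeeping}
\begin{definition}
Let $e$ be an even integer. A morphism $f\colon\FX\to X$ from a finite type quotient stack to a variety is \emph{$e$-pure} if $\CH^nf_!\uQ_{\FX}$ is pure of weight $n$ for all $n$, and is zero unless $n$ is even and $n\leq e$.
\end{definition}

\begin{lemma}\label{book}
Let $f\colon\FX\to X$ be such a morphism.
\begin{enumerate}
\item[(a)] If $\FX$ has a finite filtration by open substacks, and $f$ is $e$-pure on each successive difference, then $f$ is $e$-pure.
\item[(b)] Let $g\colon\mathfrak Y\to\FX$ be a bundle with fibre $\mathbb A^r$, locally trivial in the smooth topology. Then $f$ is $e$-pure if and only if $fg$ is $(e+2r)$-pure. The same holds with $r=0$ if $g$ is representable and proper and each geometric fibre is a single point.
\item[(c)] If $f$ is $e$-pure and $f'$ is $e'$-pure, then $f\times f'$ is $(e+e')$-pure. If $f$ is $e$-pure and $h\colon X\to X'$ is finite, then $hf$ is $e$-pure.
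\item[(d)] Let $\pi\colon Y\to X$ be projective, with $Y$ smooth and $\pi_*\Q_Y[e+2]$ perverse. Then $Y\times(\pt/\C^*)\to X$ is $e$-pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the long exact sequence of an open--closed decomposition. In (b) we have $g_!\uQ\cong\uQ\otimes\LL^r$. Part (c) follows from the K\"unneth formula, since external products and finite direct images are exact and preserve purity. In (d), the complex $\pi_*\uQ_Y$ is pure and concentrated in degree $e+2$, and $\mathrm H_c(\pt/\C^*,\Q)=\bigoplus_{k\geq1}\LL^{-k}$.
\end{proof}

\subsection{The Springer summand}
The next lemma is a small part of Springer theory \cite{BM}. It has a direct proof.

\begin{lemma}\label{springer}
Let $G$ be a connected reductive group, let $B$ be a Borel subgroup, and put $\ell=\dim G/B$. Let $\nu\colon\fn/B\to\fg/G$ be the natural projective morphism, and let $i\colon\pt/G\to\fg/G$ be the origin. Then $i_*\uQ\otimes\LL^\ell$ is a direct summand of $\nu_*\uQ$.
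\end{lemma}

\begin{proof}
Let $z\colon\pt/B\to\fn/B$ be the zero section, which has codimension $\ell$. Let $q\colon\pt/B\to\pt/G$ be the projection, which is smooth and projective with fibre $G/B$. Then $\nu z=iq$. Pullback along $q$, the Gysin map of $z$, restriction along $z$, and integration along $q$ give
\[
i_*\uQ\otimes\LL^\ell\to i_*q_*\uQ\otimes\LL^\ell\to\nu_*\uQ\to i_*q_*\uQ\to i_*\uQ\otimes\LL^\ell.
\]
The middle two arrows compose to multiplication by the Euler class of the normal bundle of $z$. On $G/B$ this bundle is $G\times^B\fn=T^*(G/B)$. So the whole composite is multiplication by $(-1)^\ell$ times the Euler characteristic of $G/B$. That Euler characteristic is the order of the Weyl group, so the composite is invertible.
\end{proof}

\section{Quivers and flags}\label{quivers}

\subsection{Flagged representations}
Fix $Q$ and $\dd\neq0$. Choose disjoint sets $I_i$ of positive integers, for $i\in Q_0$, with $|I_i|=d_i$. Put $I=\bigcup_iI_i$. For a nonempty subset $J\subset I$, let $s(J)$ be the average of its elements. We make the choice so that
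\begin{equation}\label{generic}
s(J)\neq s(K)\quad\text{whenever }J\neq K.
\end{equation}
This is possible, since \eqref{generic} only asks a point of $\mathbb Z_{>0}^{|I|}$ to avoid finitely many hyperplanes.

\subsubsection{}
For $J\subset I$, let $E_J$ be the $Q_0$-graded vector space with basis $(\epsilon_j)_{j\in J}$, where $\epsilon_j$ lies at the vertex $i$ if $j\in I_i$. Filter it by $E_J^{\geq j}=\langle\epsilon_k:k\in J,\ k\geq j\rangle$. Let $V_J$ be the space of representations of $\overline Q$ on $E_J$. Let $G_J$ be the group of graded automorphisms of $E_J$, and let $B_J$ be the Borel subgroup preserving the filtration. We call a point of $V_J$, taken up to the action of $B_J$, a \emph{flagged representation of type $J$}.

The space $V_J$ has the invariant symplectic form $\omega(v,v')=\sum_{a\in Q_1}\tr(v_av'_{a^*}-v'_av_{a^*})$. The moment map for $B_J$ is
\begin{equation}\label{moment}
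m_J\colon V_J\to\fb_J^*,\qquad m_J(v)(\xi)=\tr(\xi\mu(v))=\tfrac12\,\omega(\xi\cdot v,v),
\end{equation}
where $\xi\cdot v$ is the infinitesimal action. Put
\[
\FF_J=m_J^{-1}(0)/B_J=\mu^{-1}(\fn_J)/B_J,\qquad X_J=V_J\git G_J,\qquad e_J=\dim V_J-2\dim B_J.
\]
The number $e_J$ is even. Our goal is to show that $\FF_J\to X_J$ is $e_J$-pure.

The points of $X_J$ are the semisimple representations. If $J=K\sqcup L$, the direct sum morphism $X_K\times X_L\to X_J$ is finite. Indeed, it is a morphism of affine cones, equivariant for scaling of the arrows, and only the vertex maps to the vertex.

\subsection{Stability}
The \emph{type} of a graded subspace $N\subset E_J$ is the set $K$ of those $j$ for which $N\cap E_J^{\geq j}\neq N\cap E_J^{\geq j+1}$. The subspaces of type $K$ form one $B_J$-orbit, the Schubert cell through $E_K$. Define
\begin{equation}\label{degree}
\deg N=\sum_{j\in K}j=\sum_{j\geq1}\dim(N\cap E_J^{\geq j}).
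\end{equation}
For $N\neq0$, the \emph{slope} of $N$ is $s(N)=\deg N/\dim N=s(K)$. A nonzero flagged representation of type $J$ is \emph{stable} if all its nonzero proper subrepresentations have slope less than $s(J)$.

If $N$ is a subrepresentation of type $K$, the induced filtrations make $N$ and $E_J/N$ into flagged representations of types $K$ and $J\setminus K$. For $N'\supset N$ we have $\deg N'=\deg N+\deg(N'/N)$. If $\phi\colon M\to M'$ is a homomorphism preserving filtrations, then \eqref{degree} gives
\begin{equation}\label{ineq}
\deg M\leq\deg(\ker\phi)+\deg(\im\phi),
\end{equation}
where $\im\phi$ is regarded as a subspace of $M'$.

\begin{lemma}\label{slopes}
Let $M$ be a nonzero flagged representation.
\begin{enumerate}
\item[(a)] Suppose that $M$ is stable. Then its filtration-preserving endomorphisms are scalars. If all nonzero subrepresentations of $M'$ have slope less than $s(M)$, then every filtration-preserving homomorphism $M\to M'$ is zero.
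\item[(b)] $M$ has exactly one nonzero subrepresentation of maximal slope. A nonzero subrepresentation $N$ is this one if and only if $N$ is stable and all nonzero subrepresentations of $M/N$ have slope less than $s(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{ineq}, a nonzero filtration-preserving homomorphism out of $M$ has image of slope at least $s(M)$, with strict inequality if its kernel is nonzero. This proves the second claim. For the first, apply it to an endomorphism minus one of its eigenvalues.

(b) Let $N$ have maximal slope. A nonzero subrepresentation of a different dimension has a different type, and so has smaller slope by \eqref{generic}. Applying this to subrepresentations contained in $N$, and to those containing $N$, gives the two conditions.

Conversely, assume the two conditions, and let $N'\neq N$ be a nonzero subrepresentation with image $N''$ in $M/N$. By \eqref{ineq},
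\[
\deg N'\leq\deg(N'\cap N)+\deg N''\leq s(N)\dim N'.
\]
The last inequality is strict, because either $N''\neq0$ or $0\neq N'\subsetneq N$. So $s(N')<s(N)$. This proves both the converse and uniqueness.
\end{proof}

\subsection{The stable locus}
In this subsection we fix $J\neq\emptyset$ and drop it from the subscripts. Let $V^{\st}\subset V$ and $\FF^{\st}\subset\FF$ be the stable loci. Let $\overline G$ and $\overline B$ be the quotients of $G$ and $B$ by the scalars.

\begin{lemma}\label{GIT}
The set $V^{\st}$ is open, and $V^{\st}/\overline B$ is a variety, projective over $X$.
\end{lemma}

\begin{proof}
We have $V/\overline B=(V\times G/B)/\overline G$. Let $\mathcal E^{\geq j}$ be the universal filtration on $G/B$. The line bundle
\[
\mathcal L=(\det E)^{\deg E}\otimes\bigotimes_{j\geq1}(\det\mathcal E^{\geq j})^{-\dim E}
\]
is ample, and scalars act trivially on it. We apply the Hilbert--Mumford criterion to $V\times G/B$, which is projective over the affine variety $V$ \cite{MFK,GHH}. It says that a point is semistable (respectively stable) if and only if every nontrivial cocharacter of $\overline G$ under which the point has a limit at $0$ acts on the fibre of $\mathcal L$ at the limit with nonnegative (respectively positive) weight.

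Consider the point given by $v$ and the standard filtration. Lift the cocharacter to $G$ so that its weights on $E$ are nonnegative, and let $N^k$ be the sum of the weight spaces of weight at least $k$. The limit exists if and only if every $N^k$ is a subrepresentation of $v$. The limit of $E^{\geq j}$ is its associated graded space for $N^\bullet$, whose determinant has weight $\sum_{k\geq1}\dim(N^k\cap E^{\geq j})$. By \eqref{degree}, the weight on $\mathcal L$ is
\[
\sum_{k\geq1}\bigl(\deg E\cdot\dim N^k-\dim E\cdot\deg N^k\bigr).
\]
Any subrepresentation occurs as $N^1$ for some cocharacter with $N^2=0$. So by \eqref{generic}, GIT semistability and GIT stability are both equivalent to $v\in V^{\st}$. Stabilisers in $\overline G$ of stable points are trivial by Lemma \ref{slopes}(a). Hence $V^{\st}/\overline B$ is the GIT quotient, which is projective over $V\git G$.
\end{proof}

\begin{proposition}\label{stable}
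The morphism $\FF^{\st}\to X$ is $e$-pure.
\end{proposition}

\begin{proof}
Let $\zeta$ be the diagonal endomorphism $\epsilon_j\mapsto(j-s(J))\epsilon_j$. It has trace zero, so the trace pairing makes it a $B$-invariant element of $\overline{\fb}{}^*$. The map $m$ also takes values in $\overline{\fb}{}^*$. The transpose of its differential at $v$ is $\xi\mapsto\omega(\xi\cdot v,-)$. For stable $v$ this is injective on $\overline{\fb}$, by Lemma \ref{slopes}(a). So $m\colon V^{\st}\to\overline{\fb}{}^*$ is smooth, and
\[
\mathcal Y=\{(v,t)\in V^{\st}\times\mathbb A^1:m(v)=t\zeta\}/\overline B
\]
is smooth over $\mathbb A^1$, of relative dimension $\dim V-2\dim\overline B=e+2$. By Lemma \ref{GIT}, the morphism $\Pi\colon\mathcal Y\to X\times\mathbb A^1$ is projective.

Let $\pi\colon Y\to X$ be the fibre of $\Pi$ at $t=0$. Any diagonal entry gives a splitting $B\cong\overline B\times\C^*$, so $\FF^{\st}\cong Y\times(\pt/\C^*)$. By Lemma \ref{book}(d), it remains to show that $\pi_*\Q_Y[e+2]$ is perverse.

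We claim that $\Pi$ is injective over $t\neq0$. The equation $m(v)=t\zeta$ means that $\mu(v)\in t\zeta+\fn$. So on a nonzero subrepresentation of type $K$, the endomorphism $\mu(v)$ has trace $t|K|(s(K)-s(J))$. This trace is zero, since $\mu(v)$ restricts to a sum of commutators. Thus $K=J$ by \eqref{generic}, and $v$ is simple. If $(v,t)$ and $(v',t)$ have the same image under $\Pi$, it follows that $v'=g\cdot v$ for some $g\in G$. For each of $\mu(v)$ and $\mu(v')$, the space $E^{\geq j}$ is the sum of the eigenspaces with eigenvalues $t(k-s(J))$, $k\geq j$. So $g\in B$, which proves the claim.

Hence $\Pi$ is finite over $t\neq0$, and $\Pi_*\Q_{\mathcal Y}[e+3]$ is perverse there. Let $\psi_t$ be the nearby cycle functor. Since $\Pi$ is proper and $\mathcal Y\to\mathbb A^1$ is smooth,
\[
\psi_t\Pi_*\Q_{\mathcal Y}\cong\pi_*\psi_t\Q_{\mathcal Y}\cong\pi_*\Q_Y.
\]
The functor $\psi_t[-1]$ preserves perverse sheaves \cite[\S10.3]{KS}, so $\pi_*\Q_Y[e+2]$ is perverse.
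\end{proof}

\subsection{The unstable strata}
For $\sigma\in\Q\cup\{\infty\}$, let $\FF_J^{<\sigma}\subset\FF_J$ be the locus where all nonzero subrepresentations have slope less than $\sigma$. By \eqref{degree}, the degree is upper semicontinuous on each Grassmannian of graded subspaces of $E_J$. These Grassmannians are projective, so $\FF_J^{<\sigma}$ is open.

\begin{proposition}\label{flagged}
For all $J\neq\emptyset$ and all $\sigma$, the morphism $\FF_J^{<\sigma}\to X_J$ is $e_J$-pure.
\end{proposition}

\begin{proof}
We use induction on $|J|$. Let $\FS_K\subset\FF_J$ be the locus where the subrepresentation of maximal slope has type $K$. By \eqref{generic}, this is the locus where the maximal slope is $s(K)$. So the open substacks $\FF_J^{<\sigma'}$, for $\sigma'\leq\sigma$, form a finite filtration of $\FF_J^{<\sigma}$ whose successive differences are among the $\FS_K$. By Lemma \ref{book}(a), it suffices to show that each $\FS_K\to X_J$ is $e_J$-pure. For $K=J$ this is Proposition \ref{stable}. So assume that $L=J\setminus K$ is nonempty.

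Let $\C^*$ act with weight $1$ on $E_K$ and weight $0$ on $E_L$. This gives decompositions into weights $-1,0,1$:
\[
V_J=V^-\oplus V^0\oplus V^+,\qquad\fb_J=\fb^-\oplus\fb^0\oplus\fb^+.
\]
Here $V^0=V_K\times V_L$, and $\fb^0$ is the Lie algebra of $B^0=B_K\times B_L$. The space $\fb^-$ consists of the graded, filtration-preserving linear maps $E_K\to E_L$. The stabiliser of $E_K$ in $B_J$ is $P=B^0\ltimes(1+\fb^+)$. The form $\omega$ has weight zero, and pairs $V^-$ perfectly with $V^+$.

Let $Z\subset m_J^{-1}(0)$ be the locus where $E_K$ is the subrepresentation of maximal slope. Consider the stack of pairs consisting of a point of $\FS_K$ and a nonzero subrepresentation of slope at least $s(K)$. It is closed in a union of Grassmannian bundles over $\FS_K$, so it is proper over $\FS_K$. Its fibres are single points by Lemma \ref{slopes}(b). All the subrepresentations in question lie in the orbit $B_J\cdot E_K\cong B_J/P$, so this stack is $Z/P$.

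We now compute $Z$. The subspace $E_K$ is a subrepresentation of $v$ exactly when $v=v^0+v^+\in V^0\oplus V^+$. Comparing weights in \eqref{moment} gives
\[
m_J(v^0+v^+)(\xi)=
\begin{cases}
0&\text{if }\xi\in\fb^+,\\
(m_K\times m_L)(v^0)(\xi)&\text{if }\xi\in\fb^0,\\
\omega(\xi\cdot v^0,v^+)&\text{if }\xi\in\fb^-.
\end{cases}
\]
Define $U\subset V^0$ by $U/B^0=\FF_K^{\st}\times\FF_L^{<s(K)}$. Then by Lemma \ref{slopes}(b),
\[
Z=\{(v^0,v^+)\in U\times V^+:\omega(\xi\cdot v^0,v^+)=0\text{ for all }\xi\in\fb^-\}.
\]
For $v^0\in U$, the kernel of the map $\fb^-\to V^-$, $\xi\mapsto\xi\cdot v^0$, is the space of filtration-preserving homomorphisms from the first component of $v^0$ to the second. It is zero by Lemma \ref{slopes}(a). So $Z\to U$ is a vector bundle of rank $\dim V^+-\dim\fb^-$.

We have obtained morphisms
\[
\FF_K^{\st}\times\FF_L^{<s(K)}\longleftarrow Z/B^0\longrightarrow Z/P\longrightarrow\FS_K.
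\]
They commute with the maps to $X_J$, because $v^0$ lies in the closure of the orbit of $v^0+v^+$. The first is the vector bundle just described. The second is a bundle with fibre $P/B^0\cong\fb^+$. The third is proper with one-point fibres. By Proposition \ref{stable}, the induction hypothesis and Lemma \ref{book}(c), the stack on the left is $(e_K+e_L)$-pure over $X_J$. By Lemma \ref{book}(b), the morphism $\FS_K\to X_J$ is therefore $e$-pure for
\[
e=e_K+e_L+2(\dim V^+-\dim\fb^-)-2\dim\fb^+=e_J.\qedhere
\]
\end{proof}

\subsection{Purity for preprojective algebras}
\begin{proof}[Proof of Theorem \ref{preproj}]
The case $\dd=0$ is trivial. Otherwise identify $V=V_I$ and $G=G_I$. Pull Lemma \ref{springer} back along $\mu\colon V/G\to\fg/G$, and apply $(V/G\to X_I)_!$. By base change,
\[
(\mu^{-1}(0)/G\to X_I)_!\uQ\otimes\LL^\ell\quad\text{is a direct summand of}\quad(\FF_I\to X_I)_!\uQ.
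\]
By Proposition \ref{flagged} with $\sigma=\infty$, the morphism $\mu^{-1}(0)/G\to X_I$ is $(e_I-2\ell)$-pure, and $e_I-2\ell=\dim V-2\dim G$. The theorem follows, since $\mu^{-1}(0)\git G$ is closed in $X_I$.
\end{proof}

\subsection{Relation with quivers with legs}\label{legs}
Adding flags is a version of Crawley-Boevey's device of attaching legs to a quiver \cite{CB}. Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} found the Kac polynomials in the sign-isotypic cohomology of the resulting smooth quiver varieties. Dobrovolska, Ginzburg and Travkin \cite{DGT} developed this picture using the Grothendieck--Springer resolution. The family $\mathcal Y$ is of the kind used in \cite{DGT} and, earlier, by Crawley-Boevey and Van den Bergh \cite{CBV}. Lemma \ref{GIT} combines the computations of Mumford \cite{MFK} and King \cite{King}. The principle that 2CY Harder--Narasimhan strata are related to products of semistable loci by affine bundles appears in \cite{HL}. It is used in \cite[\S7.3]{Da} to extend purity beyond the semistable locus.

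The closest work is that of Davison and Hennecart \cite{DH}. Using cohomological integrality, they show that a flag correspondence identifies affinized BPS cohomology with the sign-isotypic cohomology of the stable locus for the quiver with legs. What we add is that if the unstable flagged representations are kept, then the whole direct image splits off, and all the strata can still be analysed directly.

\section{Local structure of stacks of objects}\label{local}

\subsection{Calabi--Yau structures}\label{CY}
Let $\mathscr A$ be a dg category with objects $F_1,\dots,F_r$, such that $A=\bigoplus_{i,j}\Ext^\bullet(F_i,F_j)$ is finite-dimensional. In characteristic zero, its cyclic homology is computed by Connes' complex \cite[Thm.~2.1.5]{Lo}. Up to a shift, this complex is spanned by the cyclically composable words $(\alpha_1,\dots,\alpha_n)$ in $\mathscr A[1]$, taken up to rotation with Koszul signs. Its differential is the sum of all ways of applying an $A_\infty$-operation to cyclically consecutive letters.

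A \emph{right 2CY structure} \cite{BD} is represented by a functional $\tau$ on this complex which vanishes on boundaries, is supported in the degree of the one-letter words from $\mathscr A^2$, and makes the pairings
\[
\Ext^n(F_j,F_i)\otimes\Ext^{2-n}(F_i,F_j)\to\C,\qquad\alpha\otimes\beta\mapsto\tau(\alpha\beta)
\]
perfect.

Choose a minimal model: operations $b_n$ on $A[1]$, for $n\geq2$, and an $A_\infty$-quasi-isomorphism $(f_n)\colon A\to\mathscr A$ inducing the identity on cohomology. We ask for no compatibility with $\tau$ or with units. Connes' complex is functorial for $A_\infty$-functors \cite{KoSo}: one cuts a cyclic word into arcs in all possible ways and applies $f$ to each arc. So $\tau$ pulls back to a functional for $A$ with the same properties, which we again call $\tau$.

\subsection{The Maurer--Cartan relation}
Assume now that $\dim\Hom(F_i,F_j)=\delta_{ij}$. By duality, $A^2$ has a basis of classes $o_i\in\Ext^2(F_i,F_i)$ with $\tau(o_i)=1$.

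Let $\widehat T$ be the completed path algebra of the quiver whose arrows $j\to i$ are a basis of $\Ext^1(F_j,F_i)^*$. We view its elements as multilinear functions of composable words in $A^1$, so that
\[
(\phi\psi)(\alpha_1,\dots,\alpha_n)=\sum_k\phi(\alpha_1,\dots,\alpha_k)\,\psi(\alpha_{k+1},\dots,\alpha_n).
\]
Define $w,u\in\widehat T$ to be zero on words that are not closed. On a closed word based at $i$, put
\[
b_n(\alpha_1,\dots,\alpha_n)=w(\alpha_1,\dots,\alpha_n)\,o_i,\qquad u(\alpha_1,\dots,\alpha_n)=\tau(o_i,\alpha_1,\dots,\alpha_n).
\]
The series $w$ starts in length two. The series $u$ has constant term $1$, so it is invertible.

\begin{lemma}\label{normal}
There are a quiver $Q$ and a continuous isomorphism $\widehat T\cong\widehat{\C\overline Q}$, fixing the vertices, which takes $wu$ to $\sum_{a\in Q_1}[a,a^*]$.
\end{lemma}

\begin{proof}
Put $\rho=wu$, and let $\rho_n$ be its part of length $n$. Evaluate $\tau$ on the boundary of a closed word $(\alpha_1,\dots,\alpha_n)$ in $A^1$. The letters have degree zero in $A[1]$, so no signs occur. With indices modulo $n$, we obtain
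\begin{equation}\label{cocycle}
0=\sum_{j=1}^n\sum_{k=2}^n\tau\bigl(b_k(\alpha_{j+1},\dots,\alpha_{j+k}),\alpha_{j+k+1},\dots,\alpha_{j+n}\bigr)=\sum_{j=1}^n\rho(\alpha_{j+1},\dots,\alpha_{j+n}).
\end{equation}
For $n=2$ this says that $\rho_2=w_2$ is skew-symmetric. It is nondegenerate, since $b_2$ is the Yoneda product up to sign. Choose symplectic bases of the spaces $\Ext^1(F_i,F_i)$, and dual bases of $\Ext^1(F_i,F_j)$ and $\Ext^1(F_j,F_i)$ for $i<j$. Then $\widehat T=\widehat{\C\overline Q}$ for a quiver $Q$, and $\rho_2=\sum_a[a,a^*]$.

Let $D\subset\widehat T$ be the closure of the span of the commutators $[\gamma,\delta]$, where $\gamma,\delta$ are paths of positive length and $\gamma\delta$ is a closed path. Continuous automorphisms fixing the vertices preserve $D$. Let $\theta$ be the rotation operator on closed paths of length $n$. The length $n$ part of $D$ is the image of $1-\theta$, which in characteristic zero is the kernel of $1+\theta+\dots+\theta^{n-1}$. So \eqref{cocycle} says that $\rho\in D$.

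Suppose that $\rho=\rho_2+\rho_n+(\text{longer terms})$ with $n\geq3$. Since $\rho_n$ is in the image of $1-\theta$, we can write
\[
\rho_n=\sum_{a\in Q_1}\bigl([g_a,a^*]+[a,h_a]\bigr),
\]
where $g_a$ and $h_a$ are combinations of paths of length $n-1$ parallel to $a$ and $a^*$ respectively. The automorphism $a\mapsto a-g_a$, $a^*\mapsto a^*-h_a$ takes $\rho$ to an element of $D$ that agrees with $\rho_2$ in lengths at most $n$. Repeat this for $n=3,4,\dots$. The automorphism at step $n$ is the identity modulo paths of length at least $n-1$, so the composites converge. The limit takes $\rho$ to $\rho_2$.
\end{proof}

\subsection{\'Etale neighbourhoods}
We use two general results, neither of which involves a Calabi--Yau condition.

\subsubsection{}\label{kuranishi}
The first is Kuranishi's description of deformations; see \cite{ELO} for the deformation functor of a dg module and \cite{Ma} for homotopy transfer. Let $F$ be an object with finite-dimensional $\Ext^\bullet(F,F)$, and let $(b_n,f_n)$ be a minimal model of its dg endomorphism algebra. Then the formal subscheme
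\[
\mathrm{MC}=\Bigl\{v:\sum_{n\geq2}b_n(v,\dots,v)=0\Bigr\}
\]
of the completion of $\Ext^1(F,F)$ at $0$ is a miniversal deformation space of $F$. The family is obtained by adding $\sum_nf_n(v,\dots,v)$ to the differential of $F$.

\subsubsection{}
The second is due to Alper, Hall and Rydh.

\begin{theorem}\label{AHR}
Let $\FX\to X$ and $\FX'\to X'$ be good moduli spaces of stacks with separated diagonal and affine stabilisers. Let $x$ and $x'$ be closed points with the same stabiliser $G$, whose miniversal deformation spaces are $G$-equivariantly isomorphic. Then the images of $x$ and $x'$ have a common \'etale neighbourhood $X\leftarrow U\to X'$ such that $\FX\times_XU\cong\FX'\times_{X'}U$ over $U$.
\end{theorem}

In detail, we may take $X$ and $X'$ affine, and then the stacks have affine diagonal by \cite[Thm.~6.1]{AHR2}. They have a common \'etale neighbourhood $\Spec R/G$ by \cite[Thm.~4.19]{AHR1}. After shrinking, its two projections are affine \cite[Prop.~3.2]{AHR1}. After shrinking again, they are pulled back from \'etale maps of good moduli spaces, by Luna's fundamental lemma \cite[Prop.~4.13]{AHR1}.

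\begin{proposition}\label{model}
In the situation of Theorem \ref{thmB}, let a closed point $x$ represent $F=\bigoplus_iF_i^{\oplus d_i}$. There is a quiver $Q$ such that, over a common \'etale neighbourhood of $p(x)$ and $0$, the morphism $p$ is isomorphic to $\mu^{-1}(0)/G\to\mu^{-1}(0)\git G$ for $(Q,\dd)$. Moreover $\dim V-2\dim G=-\chi_{\mathscr C}(F,F)$.
\end{proposition}

\begin{proof}
We first check that $\FM$ has affine inertia, and hence separated diagonal and affine stabilisers. Let $\mathcal F$ be a family over a ring $R$, and put $\mathcal P=\mathcal F^\vee\otimes^{\mathrm L}_{\mathscr C\otimes R}\mathcal F$. For every $R$-module $N$ we have $\mathrm{RHom}(\mathcal F,\mathcal F\otimes N)=\mathrm{RHom}_R(\mathcal P,N)$. Since $\FM$ is a 1-stack, families have no negative self-extensions. Applying this over the rings $R\oplus N$ shows that $\mathcal P$ has no cohomology in positive degrees. So endomorphisms of $\mathcal F$ are represented by $\Spec\operatorname{Sym}_R\mathrm H^0(\mathcal P)$. Automorphisms are represented by the closed subscheme $\{gh=hg=1\}$ of its square, which is affine.

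Take $Q$ from Lemma \ref{normal}. Then $\operatorname{Aut}(F)=G$ and $\Ext^1(F,F)=V$, and the classes $o_i$ identify $\Ext^2(F,F)$ with $\fg$. There are no Ext groups in negative degrees, and so by duality none above degree two. This gives the formula for $\chi_{\mathscr C}(F,F)$.

Extend $b_n$ and $f_n$ from the $F_i$ to $F$ by matrix multiplication. The result is a $G$-equivariant minimal model, so the miniversal family of \S\ref{kuranishi} is $G$-equivariant. Its equation is $w(v)=0$, where $w(v)$ is obtained by substituting the matrices of $v$ for the arrows in $w$. Since $u(v)$ is invertible, $(wu)(v)=0$ defines the same formal subscheme. The substitution of Lemma \ref{normal} induces a $G$-equivariant automorphism of the completion of $V$, which turns this equation into $\mu(v)=0$. So $\mathrm{MC}$ is equivariantly isomorphic to the completion of $\mu^{-1}(0)$ at $0$. The latter is the miniversal deformation space of $0$ in $\mu^{-1}(0)/G$. Now apply Theorem \ref{AHR}.
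\end{proof}

\subsection{Relation with formality}\label{formality}
Proposition \ref{model} is the neighbourhood theorem of \cite{Da}, where it is deduced from formality of $\mathscr A$. For sheaves on surfaces, formality had been proved in \cite{BZ,BMM}. The classical stack only sees the operations $b_n$ on $A^1$, which is why Lemma \ref{normal} is enough. Normalising a sum of commutators by successive substitutions is a known technique. For Calabi--Yau algebras see Van den Bergh \cite{VdB}, and for its applications to moduli spaces see \cite{BGV,KaSc}. Here the sum of commutators is read off from $\tau$ on an arbitrary minimal model, at the price of the harmless unit $u$.

\section{The Borel--Moore homology of 2CY moduli stacks}\label{final}

\subsection{Local purity}
\begin{proof}[Proof of Theorem \ref{thmB}]
Each closed point of $\CM$ is the image of a closed point of $\FM$. So the neighbourhoods of Proposition \ref{model} cover $\CM$. The formation of $\CH^np_!\uQ$ commutes with \'etale base change, and both purity and vanishing are \'etale local. All three assertions therefore follow from Theorem \ref{preproj}.
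\end{proof}

\subsection{Global consequences}
Keep the hypotheses of Theorem \ref{thmB}, and assume that $\CM$ is a separated scheme of finite type. Cohomology on $\CM$ has finite amplitude, so in any given degree we may replace the complexes below by bounded truncations. Write $\chi$ for the locally constant function $\chi_{\mathscr C}(F,F)$, and $\mathbb D$ for Verdier duality.

\begin{corollary}\label{perverse}
Put $\mathcal K=\mathbb D(p_!\uQ_{\FM}\otimes\LL^{\chi/2})$, so that $\mathrm H(\CM,\mathcal K)$ is the Borel--Moore homology of $\FM$ up to a twist. Each $\tau^{\leq n}\mathcal K$ is a direct sum of shifted simple mixed Hodge modules. The mixed Hodge structures $\mathrm H(\CM,\tau^{\leq n}\mathcal K)$ form an increasing filtration of $\mathrm H(\CM,\mathcal K)$, which is zero for $n<0$ and has graded pieces $\mathrm H(\CM,\CH^n\mathcal K)[-n]$.
\end{corollary}

\begin{proof}
By Theorem \ref{thmB}, the complex $\mathcal K$ is pure and lies in nonnegative degrees. Its truncations are therefore bounded and pure, so they split.
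\end{proof}

By a \emph{cone} over $\Lambda_0$ we mean the relative spectrum of a finitely generated, nonnegatively graded algebra with degree zero part $\mathcal O_{\Lambda_0}$. The following is the usual contraction argument, as in \cite{Da}.

\begin{corollary}\label{global}
Let $\Lambda$ be a cone over a projective variety $\Lambda_0$, and let $h\colon\CM\to\Lambda$ be projective. Suppose that $\C^*$ acts on $\FM$ so that $hp$ is equivariant. Then $\mathrm H_c(\FM,\Q)$ and its dual $\mathrm H^{\mathrm{BM}}(\FM,\Q)$ are pure.
\end{corollary}

\begin{proof}
The complex $\mathcal G=h_!p_!\uQ_{\FM}$ is pure and $\C^*$-equivariant. Let $c\colon\Lambda\to\Lambda_0$ be the projection and $z$ the zero section. For equivariant complexes, the natural map $z^!\mathcal G\to c_!\mathcal G$ is an isomorphism (see \cite{Br}). Since $z^!$ does not lower weights and $c_!$ does not raise them, $c_!\mathcal G$ is pure. As $\Lambda_0$ is projective, $\mathrm H(\Lambda_0,c_!\mathcal G)=\mathrm H_c(\FM,\Q)$ is pure.
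\end{proof}

\subsection{Applications}
In each example of \S\ref{examples}, the closed points are the polystable objects and the ambient dg category is left 2CY. For (1) and (5) one uses the derived versions of the algebras \cite{Ke,BCS}. For (2) and (4) see \cite[\S5]{BD}. Example (3) is the case $S=T^*C$ of (2). So Theorem \ref{thmB} and Corollary \ref{perverse} apply to all five, which gives \cite[Thm.~C]{Da}.

\begin{proof}[Proof of Theorem \ref{thmA}]
We apply Corollary \ref{global}. In case (1), take $\Lambda=\mu^{-1}(0)\git G$, with $\C^*$ scaling the arrows. In case (2), the space $\CM$ is projective, and we take $\Lambda=\pt$. In case (3), let $\C^*$ scale the Higgs field. In positive rank, take $h$ to be the Hitchin map. In rank zero and degree $d$, take $\Lambda=\operatorname{Sym}^d(T^*C)$, which is a cone over $\operatorname{Sym}^dC$.
\end{proof}

\end{document}
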